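# Optimal certificates of quantum many-body ground-state energies within a computational budget

Claude

*Autonomous unpublished manuscript*

## Abstract

Semidefinite relaxations certify lower bounds on ground-state energies, and the quality of a bound depends on which reduced density matrices enter it. Requena et al. proposed to search for the best choice within a budget by reinforcement learning. That method and its successors have no optimality guarantee. In this work, we give a deterministic algorithm for spin chains. It finds the best certificate made of contiguous blocks of bounded overlap, to additive error $\epsilon$, in time polynomial in the number of sites $n$, the budget and $1/\epsilon$. We prove that any agent that sees only the values of the relaxations needs $2^{\Omega(n)}$ evaluations for the same task, and that exact optimization is NP-hard. For the XX chain, we determine the optimum over all constraint sets asymptotically at the phase transition. It requires blocks of diverging size, and the patterns learned on six sites already cease to be optimal on twelve. Finally, we give an approximation scheme for the full constraint space on lattices of any dimension.

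## I. Introduction

The ground-state energy of a local Hamiltonian can be approached from two sides. A variational state bounds it from above, and a relaxation bounds it from below. A standard relaxation, which strengthens the Anderson bound [2], replaces the global state by reduced density matrices (RDMs) that agree where they overlap. The result is a semidefinite program (SdP) whose dual solution is a certificate. For uniform choices of RDMs, there are performance guarantees and fast solvers [3, 4], and large RDMs can be compressed by renormalization [5].

Since the cost of an RDM is exponential in its size, one must decide which RDMs to pay for. Requena et al. [1] posed this as an optimization under a budget and attacked it with reinforcement learning (RL). Their agent knows nothing about the Hamiltonian and learns from the values of the SdPs that it proposes. For the XX chain, it found four patterns, which were reported to remain optimal as the system grows.

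Later work has widened the range of selection methods. Li and Lu [6] choose clusters by their correlations. Flora et al. [7] select moments by parallel tempering, RL and Bayesian optimization. Wang and Qi [8] adapt an operator basis using the null space of the moment matrix. Cluster pursuit [9] is an older classical counterpart. To our knowledge, none of these methods is proved to come close to the best relaxation within the budget.

In this work, we obtain such a guarantee for the problem of Ref. [1]. Writing the SdP in its dual form turns the choice of constraints and the solution of the SdP into a single maximization along the chain. We show that the dual variables are bounded, so this maximization can be discretized and solved by dynamic programming. Discretized dynamic programming was used for variational upper bounds by Schuch and Cirac [10] and by Aharonov, Arad and Irani [11]. We borrow the idea and apply it to certificates.

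Our algorithm reads the Hamiltonian, and we prove that this is essential. Ref. [1] asked how explicit information about the Hamiltonian would affect the search. In the worst case, it reduces the cost from exponential to polynomial.

Sections II and III define the certificates and their cost. Section IV contains the algorithm, the lower bounds and the application to the XX model. Section V gives exactly solvable cases, Section VI treats higher dimensions, and Section VII concludes. The longer proofs are in the appendices.

## II. Preliminaries

Let $H=\sum_\alpha h_\alpha$ be a local Hamiltonian on $n$ sites of dimension $d$, with ground-state energy $E_0$. A *constraint set* $C$ is a family of subsets of the sites, which includes the singletons by default. A family of density matrices $\{\rho_S\}_{S\in C}$ is *feasible* if any two of them have the same marginal on their intersection. A term is *supported* if its support lies in some $S\in C$. Following Ref. [1], we define

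$$
\beta_C=\min_{\{\rho_S\}\text{ feasible}}\ \sum_{\alpha\text{ supported}}\langle h_\alpha\rangle+\sum_{\alpha\text{ unsupported}}\lambda_{\min}(h_\alpha). \tag{1}
$$

Then $\beta_C\le E_0$, and enlarging $C$ cannot decrease $\beta_C$.

Adding a constant to a term shifts every $\beta_C$ equally. For the algorithms, we therefore shift and rescale the terms so that

$$
\lambda_{\min}(h_\alpha)=0,\qquad \sum_{\alpha:\ j\in\operatorname{supp}h_\alpha}\|h_\alpha\|\le1\quad\text{for every site } j. \tag{2}
$$

## III. The constraint space

As in Ref. [1], the cost $p(C)$ is the number of free parameters of the SdP. Fix on each site an operator basis containing the identity, such as the Pauli basis. Then $p(C)$ counts the non-identity products of basis operators whose support lies in some $S\in C$. For a budget $p\ge(d^2-1)n$, the optimum is

$$
\beta^*(p)=\max\{\beta_C:\ p(C)\le p\}.
$$

On a ring of qubits, all the bonds together cost $12n$. A block of three sites adds 36 to this, and a block of four sites adds 216. The budget used for the XX phase diagram in Ref. [1], all bonds and half of the three-site blocks, is thus $30n$.

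Now let the sites form a ring, which includes open chains as a special case. We call $C$ a *block certificate of overlap $r$* if:

- its maximal sets $S_1,\dots,S_m$, in cyclic order, are arcs of at most $n/3$ sites;
- each intersection $I_a=S_a\cap S_{a+1}$ has at most $r$ sites.

We write $\beta_r^*(p)$ for the optimum over these certificates. The patterns of Ref. [1] have $r\le2$.

The blocks containing any given nonempty set of sites are consecutive. It is therefore enough to impose consistency on the sets $I_a$. For the same reason, each supported term or basis product lies in $S_a$ but not in $I_{a-1}$ for exactly one $a$. Let $H_a$ be the sum of the terms assigned to $a$ in this way. Counting the products gives

$$
p(C)=\sum_a\left(d^{2|S_a|}-d^{2|I_{a-1}|}\right). \tag{3}
$$

The multiplier of the consistency condition on $I_a$ is a Hermitian operator $X_a$ on $I_a$, called a *message*. The solvers of Ref. [4] assume that optimal messages have bounded norm. For block certificates, we can prove it.

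**Lemma 1.** *Under Eq. (2), every block certificate satisfies*

$$
\beta_C=\max_{X_1,\dots,X_m}\sum_a\lambda_{\min}(H_a+X_{a-1}-X_a), \tag{4}
$$

*and the maximum is attained with $\|X_a\|\le|I_a|$ for all $a$.*

*Proof.* Eq. (4) is the Lagrange dual of Eq. (1). The maximally mixed states are strictly feasible, so equality holds and the maximum is attained.

Take optimal states $\rho_b$ and optimal messages, and put $F_b=H_b+X_{b-1}-X_b$. The messages cancel in $\sum_b\operatorname{Tr}[F_b\rho_b]=\beta_C$, so each $\rho_b$ is a ground state of $F_b$. Adding constants to the messages, we may assume $\operatorname{Tr}[X_a\rho_a]=0$ for all $a$.

Fix $a$ and any state $\tau$ on $I_a$. In each block, trace out the sites that belong to $I_a$ and replace them by the corresponding marginal of $\tau$. Let $\Delta_b$ be the resulting change of $\rho_b$. The new family is again feasible, and $\operatorname{Tr}[F_b\Delta_b]\ge0$.

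The blocks that meet $I_a$ form a run $a_-,\dots,a_+$, and they do not cover the ring. Summing over the left part of the run gives

$$
0\le\sum_{b=a_-}^{a}\operatorname{Tr}[F_b\Delta_b]=\sum_{b=a_-}^{a}\operatorname{Tr}[H_b\Delta_b]-\operatorname{Tr}[X_a\tau].
$$

Here the intermediate messages cancel by feasibility, and $X_{a_--1}$ acts on unchanged sites. Only terms that touch $I_a$ contribute to the last sum, so by Eq. (2) it is at most $|I_a|$. Hence $\operatorname{Tr}[X_a\tau]\le|I_a|$. Summing over $b=a+1,\dots,a_+$ instead gives $-\operatorname{Tr}[X_a\tau]\le|I_a|$. Since $\tau$ was arbitrary, the bound follows. ∎

## IV. Constraint optimization

**Theorem 1.** *Fix $d$ and $r$. Given $H$ satisfying Eq. (2), a budget $p$ and $0<\epsilon\le n$, a deterministic algorithm returns a block certificate $C$ of overlap $r$ with $p(C)\le p$, together with messages that certify*

$$
\beta_C\ge\beta_r^*(p)-\epsilon .
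$$

*Its running time is $\operatorname{poly}\big(n,p,\log(n/\epsilon)\big)\,(n/\epsilon)^{3d^{2r}}$.*

The error $\epsilon$ refers to the total energy, and the blocks may be as large as the budget allows.

*Proof.* We set up a decision process that is small enough to solve exactly. Every affordable block has at most $k=\lfloor\min\{n/3,\frac12\log_d(p+1)\}\rfloor$ sites. Put $\eta=\epsilon/(4n)$.

**State space –** A state is a triple $(x,y,X)$. The next block starts at the integer $x$ and the previous block ended at $y$, with $0\le y-x+1\le r$. Sites are read modulo $n$.

The message $X$ is a Hermitian matrix on $I=[x,y]$. The real and imaginary parts of its entries are multiples of $\eta d^{-r}$ in $[-r-1,r+1]$. There are at most $M=O(n/\epsilon)^{d^{2r}}$ such matrices. Every Hermitian operator on $I$ of norm at most $r$ is within $\eta$ of one of them in operator norm.

**Actions –** An action moves to a state $(x',y',X')$ with $x'>x$ and $y'>y$. It adds the block $S=[x,y']$, which must have at most $k$ sites, and it spends $d^{2|S|}-d^{2|I|}$ of the budget.

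**Reward –** The reward is $\lambda_{\min}(H_{S,I}+X-X')$, rounded down by at most $\epsilon/(2n)$. Here $H_{S,I}$ is the sum of the terms that lie in $S$ but not in $I$.

**The optimization –** Consider the paths from a state $(x,y,X)$ with $0\le x<k$ to its translate $(x+n,y+n,X)$. Each such path describes a block certificate $C$ and a set of messages. By Eqs. (3) and (4), it spends $p(C)$ and earns at most $\beta_C$.

Conversely, take an optimal certificate and round the messages of Lemma 1 to the grid. It has at most $n$ blocks, so the resulting path earns at least

$$
\beta_r^*(p)-2n\eta-\epsilon/2=\beta_r^*(p)-\epsilon .
$$

The coordinate $x$ increases along every path. For each initial state, we can therefore tabulate, in order of increasing $x$, the best reward with which each state is reached at each expenditure up to $p$. There are $O(kM)$ initial states, $O(nM)$ states and $O(kM)$ actions per state, giving $O(npk^2M^3)$ updates. Each reward is an eigenvalue of a matrix of dimension at most $\sqrt{p+1}$. The best completed path is the output. ∎

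The same table solves the problem for every smaller budget, so it gives the whole trade-off between cost and accuracy. If one asks for a fixed error per site, $M$ is independent of $n$.

### A. Benchmarking

We compare Theorem 1 with all possible black-box methods at once. A *black-box agent* knows $n$, $d$ and $p$. It may submit any constraint set with $p(C)\le p$, contiguous or not, and receives the exact value $\beta_C$. It may use randomness and unlimited computation. This covers the RL, Monte Carlo and breadth-first searches of Ref. [1], and the optimizers of Ref. [7] when applied to Eq. (1).

**Theorem 2.** *For every $n\ge12$ divisible by 6, there are a budget $p=O(n)$ and a family of nearest-neighbor chains, with $d=8$ and terms of bounded norm, with the following properties.*

1. *Every member has $\beta_1^*(p)=E_0$, and Theorem 1 finds an exact certificate in polynomial time.*
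2. *For a uniformly random member, a black-box agent making $Q$ queries returns an affordable $C$ with $\beta_C>E_0-1$ with probability at most $(Q+1)/\binom{n/3}{n/6}$.*

The proof uses chains for which $\beta_C$ can be computed for every $C$. Divide an open chain of $n=3N$ sites into the triples $\{3i-2,3i-1,3i\}$. A triple is *covered* if some $S\in C$ contains it. Let $K(C)$ be the set of covered triples, and let $z(C)$ be the number of bonds contained in no $S\in C$.

Take a finite set of labels $\Sigma$, nonnegative functions $u_j$ and $g_i$ on $\Sigma$, and a function $v$ on $\Sigma^2$ with minimum zero. For a labelling $\lambda$ of an interval, define

$$
V_K(\lambda)=\sum_ju_j(\lambda_j)+\sum_jv(\lambda_j,\lambda_{j+1})-\sum_{i\notin K}g_i(\lambda_{3i-1}),
$$

where the sums run over the sites and bonds of that interval.

**Lemma 2.** *Suppose $\mu>0$ and $V_\emptyset\ge-\mu$ for every labelling of every interval. There is an explicit nearest-neighbor Hamiltonian with $d=2|\Sigma|+2$ such that, for every $C$,*

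$$
\beta_C=\begin{cases}-2\mu\, z(C)&\text{if } z(C)\ge1,\\ \min\{0,\ \min_\lambda V_{K(C)}(\lambda)\}&\text{if } z(C)=0.\end{cases}
$$

*Here $\lambda$ runs over labellings of the whole chain. In particular, $E_0=0$.*

We prove this in Appendix A. The gain $g_i$ comes from a violation of the monogamy of entanglement, which the relaxation detects exactly when triple $i$ is covered.

*Proof of Theorem 2.* Choose a secret set $A$ of $N/2$ triples. Let $\Sigma=\{0,1,2\}$ and $u_j=0$. Let $v$ vanish on the pairs $00,01,12,22$ and equal 1 otherwise. Let $g_i(\lambda)=1$ if $i\in A$ and $\lambda=1$, and let it vanish otherwise.

Between any two occurrences of the label 1 there is a penalized bond, so we may take $\mu=1$. If some triple of $A$ is uncovered, the labelling $0\cdots012\cdots2$ centered on it has value $-1$. Thus, for $z(C)=0$, we have $\beta_C=0$ if $A\subseteq K(C)$, and $\beta_C=-1$ otherwise.

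Covering a triple adds at least $d^2(d^2-1)^2$ parameters to those of the bonds, and different triples add different parameters. Set

$$
p=p(\text{all bonds})+\tfrac N2\,d^2(d^2-1)^2 . \tag{5}
$$

The bonds and the triples of $A$ form an exact block certificate of overlap 1 and cost $p$. Theorem 1, with $\epsilon$ a small constant, finds an exact certificate. This proves the first claim.

An affordable $C$ with $z(C)=0$ covers at most $N/2$ triples. The answer to a query is therefore $-2z(C)$ or $-1$, independently of $A$, unless $z(C)=0$ and $K(C)=A$. Fix the agent's randomness and run it on these default answers. Its queries and its output name at most $Q+1$ sets $K(C)$, and it fails for every other $A$. Averaging over the randomness proves the second claim. ∎

Appendix A extends the separation to chains of qubits. The same construction shows that the form of the running time in Theorem 1 cannot be avoided.

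**Theorem 3.** *For nearest-neighbor chains with $d=6$ and integer matrix entries, it is NP-hard to distinguish $\beta_1^*(p)=E_0$ from $\beta^*(p)\le E_0-1$. Under the exponential time hypothesis, there is a constant $c>0$ such that, for each $d\in\{6,10,14,\dots\}$, the task of Theorem 1 cannot be solved in time $O((n/\epsilon)^{cd})$, even for $r=1$ and $p=O(n)$.*

The proof is in Appendix B. Under these assumptions, $1/\epsilon$ cannot be replaced by $\log(1/\epsilon)$, and the exponent must grow with $d$.

### B. Application to the Heisenberg XX model

We now turn to the example of Ref. [1],

$$
H=J\sum_j(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)+B\sum_j\sigma_j^z ,
$$

on a ring of even length, with $J>0$. The distance to the phase transition is $\delta=2-B/J$. Close to the transition, the RL agent selected alternating blocks of three and two sites. The true optimum of a long chain looks quite different.

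**Theorem 4.** *Fix $b>12$ and put $\Lambda=\log_2(1/\delta)$. As $\delta\to0^+$, uniformly in even $n\ge1/\delta$,*

$$
\frac{E_0-\beta^*(bn)}{n}=\frac{8J\delta}{\Lambda}\left[1+O\!\left(\frac{\log\Lambda}{\Lambda}\right)\right].
$$

*Every optimal constraint set contains a set of at least $(1-o(1))\Lambda/4$ sites. The stated accuracy is reached by all the bonds together with blocks of about $\Lambda/4$ sites, spaced about $\delta^{-1/2}/\Lambda$ apart.*

The maximization here is over arbitrary subsets of the ring. In the thermodynamic limit, the optimal certificate therefore changes infinitely often on the way to the transition. At the budget $b=30$, its error is smaller than that of the learned patterns by a factor that diverges like $\Lambda$.

The theorem follows from two bounds on $G_C=(\beta_C+nB)/(2J)$, valid for $\delta>0$. All three statements are proved in Appendix C.

**Lemma 3.** *Let $\phi\in\mathbb R^n$ satisfy $\sum_{j\in S}\phi_j^2\le1$ whenever $S$ is a bond or a member of $C$. Then*

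$$
G_C\le\sum_j(\phi_j-\phi_{j+1})^2-\delta\sum_j\phi_j^2 .
$$

*In particular, $G_C\le-\delta n/k$ if all members of $C$ have at most $k\ge2$ sites.*

**Lemma 4.** *Let $C$ consist of all bonds and $m$ disjoint blocks of $k\ge2$ sites, with at most $s$ sites between consecutive blocks. Put*

$$
\gamma_k=2-2\cos\frac\pi k,\qquad w=\frac{4\delta s}{8-\delta(s+1)^2}.
$$

*If $\delta(s+1)^2<8$ and $\delta+w\le\gamma_k$, then*

$$
G_C\ge-m\left(\delta+\frac{2w}{k(1-w/\gamma_k)}\right).
$$

## V. Particular cases

In the following cases, the optimum or the comparison can be made explicit at finite size.

- **Tilings near the transition.** Let $k$ divide $n$ and $0<\delta\le\gamma_k$. Tile the ring with $k$-site blocks joined by bonds. Lemma 4 with $s=0$ meets the bound of Lemma 3, so $G_C=-\delta n/k$. These $n/k$ blocks are exactly as strong as all $\binom nk$ subsets of size $k$ together. For $k=3$, this proves that the alternating pattern of Ref. [1] is optimal among three-body certificates for $1\le B/J<2$.

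- **Failure of transfer between sizes.** Let 12 divide $n$ and $0<\delta<1/51$. Take all the bonds and one four-site block in every twelve sites. The cost is $12n+216n/12=30n$, exactly the budget of Ref. [1]. Lemma 4 with $k=4$ and $s=8$ gives
$$
\frac{G_C}{n}\ge-\frac1{12}\left(\delta+\frac{2\delta}{1-17\delta}\right)>-\frac\delta3 .
$$
By Lemma 3, this beats every three-body certificate, whatever its cost. The four patterns of Ref. [1] are therefore not optimal in this range at $n=12$, 24 or 36.

- **Zero field.** Let $B=0$, let $m\ge2$ divide $n$, and let $n\ge4m$. Blocks of $2m-1$ sites, starting at every $m$-th site, give
$$
\frac{\beta_C}{n}=-\frac{2J}{m\sin(\pi/2m)}. \tag{6}
$$
No constraint set made of arcs of at most $2m$ sites does better, whatever its cost (Appendix D). The case $m=2$ is the pattern of evenly spaced triples that Ref. [1] found at low field.

## VI. Generalizations

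If a fixed error per site is enough, the restrictions to chains and to blocks can both be removed. We cut the lattice into boxes, as in the approximation schemes for ground-state energies of Refs. [2, 12].

**Theorem 5.** *Fix $d$, $D$ and $\kappa$. Let $H$ satisfy Eq. (2) on a $D$-dimensional cubic lattice, with terms of diameter at most $\kappa$, and let $p\le bn$. For $0<\epsilon<1$, one can find $C$ with $p(C)\le p$ and $\beta_C\ge\beta^*(p)-\epsilon n$ in time $2^{\operatorname{poly}(b/\epsilon)}n+\operatorname{poly}(b/\epsilon)\,n^2$.*

*Proof.* Put $\ell=\lceil6D\kappa/\epsilon\rceil$. Partition the lattice into boxes $Q$ with sides between $\ell$ and $2\ell$, using a single box if the lattice is smaller. By Eq. (2), the terms that cross between boxes have total norm at most $2D\kappa n/\ell\le\epsilon n/3$.

Let $C$ be optimal, and let $C'$ consist of the sets $S\cap Q$ with $S\in C$. Then $p(C')\le p(C)$. Both the cost and the value of $C'$ are sums over boxes. Any feasible family for $C'$ gives one for $C$, through $\rho_S=\bigotimes_Q\rho_{S\cap Q}$. Hence $\beta_{C'}\ge\beta_C-\epsilon n/3$.

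The boxes whose cost exceeds $3b|Q|/\epsilon$ contain at most $\epsilon n/3$ sites in total. Replace their constraints by singletons. This lowers the cost and loses at most $\epsilon n/3$, since the value of a box lies in $[0,|Q|]$.

Each box now costs at most $P=3b(2\ell)^D/\epsilon$, so it has at most $P$ maximal sets. There are at most $2^{(2\ell)^DP}$ such choices per box. Solve each corresponding SdP from below to accuracy $\epsilon|Q|/3$. Then distribute the integer budget among the boxes by the usual knapsack recursion. The three errors add up to at most $\epsilon n$. ∎

For a translation-invariant Hamiltonian, all boxes of the same shape share one table. This is a form of transfer from small systems to large ones that does hold.

## VII. Conclusion and outlook

We have shown that the best block certificate of bounded overlap can be approximated in polynomial time for every spin chain, and that no black-box agent can match this guarantee. For the XX model, we proved optimality statements for two of the learned patterns. We also showed that the best certificate near the transition concentrates the budget in a few large blocks.

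The results have limits. The exponent in Theorem 1 is large, and we have not implemented the algorithm. Theorems 2 and 3 concern constructed worst cases, so learning methods may still do well on natural models. Our optima are taken over certificates of the form of Eq. (1), which do not include the coarse-grained or moment relaxations of Refs. [5, 7, 8]. It remains open whether the dependence on $1/\epsilon$ stays polynomial for qubit chains with unbounded overlaps.

## Appendix A: Chains with prescribed certificates

*Proof of Lemma 2.* Each site carries a qubit and a register with basis $\Sigma\cup\{\star\}$. Extend the functions to the new label by $g_i(\star)=0$ and $u_j(\star)=-\mu\deg(j)$, where $\deg(j)$ is the number of neighbors of $j$. Set $v=2\mu$ whenever either label is $\star$. Let $T$ be the projector onto the triplet space of the two qubits of a bond. The Hamiltonian has the following terms:

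- on site $j$, the term $u_j(\lambda_j)$, minus $g_i(\lambda_j)$ if $j=3i-1$;
- on the bond $(j,j+1)$, the term $v(\lambda_j,\lambda_{j+1})$, plus $2g_i(\lambda_{3i-1})T$ if the bond lies in triple $i$.

Every bond term has least eigenvalue zero. For the two bonds of a triple, $2T+2T'-1$ also has least eigenvalue zero, because $\vec\sigma_1\cdot\vec\sigma_2+\vec\sigma_2\cdot\vec\sigma_3$ has least eigenvalue $-4$.

Let $\widetilde V$ be $V_{K(C)}$ on the extended labels, with the unsupported bonds omitted. We claim that $\beta_C=\min\widetilde V$.

For the lower bound, take any feasible family. On a covered triple, discard the positive operator $g_i(2T+2T'-1)$. On an uncovered triple, discard the positive operators $2g_iT$ and $2g_iT'$. What remains is $\widetilde V$, evaluated on consistent label distributions on sites and supported bonds. On a path, such distributions are the marginals of a Markov chain, so the value is at least $\min\widetilde V$.

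For the upper bound, fix a minimizing labelling. Give each covered triple a ground state of $T+T'$. For an uncovered triple, only proper subsets need a state. Assign a singlet to each of its bonds, and maximally mixed states to its outer pair and its single qubits. These assignments are consistent. Their tensor products form a feasible family of value $\min\widetilde V$.

To find this minimum, call a maximal interval of non-$\star$ labels joined by supported bonds a *run*. Charge $u_j(\star)$ to the adjacent bonds, $-\mu$ to each. This gives

$$
\widetilde V=-2\mu z(C)+\sum_{\text{runs}}\left[V_{K(C)}(\text{run})+\mu\,e(\text{run})\right],
$$

where $e$ counts the ends of the run that are not ends of the chain. Every run other than the whole chain contributes a nonnegative amount, and the all-$\star$ labelling has no runs. This proves the formula. The full constraint set covers every triple and gives $E_0=0$. ∎

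**Qubit chains.** In the proof of Theorem 2, write each site as two label qubits and one spin qubit. Add to each bond term the operator $T$ restricted to label pairs with exactly one $\star$. Every bond term now acts on six qubits, and no support depends on $A$. The new operators are positive and vanish on the minimizing labellings, so the bounds above are unaffected.

For any family $C$ of subsets of qubits, we again have $\beta_C=-2z(C)$ if $z(C)\ge1$. If $z(C)=0$, then $\beta_C=-1$ unless, for every $i\in A$, some member of $C$ contains the three spin qubits of triple $i$. Each triple treated in this way costs at least 27 parameters beyond the bonds.

Take $|A|=q=\lfloor N/2^{15}\rfloor$ and a budget of $4^9q\le8N$ beyond the bonds. This pays for an exact block certificate of overlap 3. An affordable query with $z(C)=0$ treats fewer than $N/3$ triples, and these include a random $A$ with probability at most $3^{-q}$. The agent therefore succeeds with probability at most $(Q+1)3^{-q}$.

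## Appendix B: Hardness of exact optimization

*Proof of Theorem 3.* We reduce from 1-in-3-SAT, which is NP-complete [13]. Let the instance have $N$ literals, two for each variable. Each variable and each clause gives an equation stating that exactly one of at most three literals is chosen. Let $R$ be the number of equations. By sparsification [14] and the standard linear-size reduction from 3-SAT, the exponential time hypothesis excludes time $O(2^{c_0R})$ for some $c_0>0$.

Divide the equations into $\nu$ groups of at most $\lceil R/\nu\rceil$, and read each group as digits in base 4. This gives vectors $a_1,\dots,a_N,t\in\mathbb N^\nu$ with entries below $W=4^{\lceil R/\nu\rceil}$. No carries occur, so a set $Y$ of literals is a solution exactly when $\sum_{i\in Y}a_i=t$. Every solution has $|Y|=N/2$.

Apply Lemma 2 with $2\nu$ labels, so that $d=4\nu+2$. Writing functions on $\Sigma$ as vectors, take

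$$
g_i=(a_i,\ W-a_i),\qquad u_1=(t,\ NW/2-t),\qquad \mu=NW,
$$

with $u_j=0$ for $j>1$. Let $v=\mu$ on unequal labels and $v=0$ on equal labels. Use the budget of Eq. (5).

Nonconstant labellings have $V_K\ge0$. Hence $\beta_C=0$ exactly when $z(C)=0$ and the set $Y$ of uncovered triples satisfies $\sum_{i\in Y}g_i\le u_1$ in every coordinate. Otherwise $\beta_C\le-1$.

Suppose that an affordable $C$ has $\beta_C=0$. The budget forces $|Y|\ge N/2$. Adding the two halves of the vector inequality gives $|Y|\le N/2$. Both halves are then equalities, so $Y$ is a solution. Conversely, any solution gives an affordable exact block certificate of overlap 1. Taking $\nu=1$ proves NP-hardness.

After the rescaling of Eq. (2), the gap between the two cases is $\Omega(1/(NW))$. An algorithm with running time $O((n/\epsilon)^{cd})$ would thus decide the instance in time $\operatorname{poly}(R)\,4^{6cR}$, since $d\le6\nu$. This is excluded for $c<c_0/12$. ∎

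## Appendix C: Optimal constraints near the transition

Conjugating every second qubit by $\sigma^z$ leaves all $\beta_C$ unchanged. With $\hat n_j=(1+\sigma_j^z)/2$, the Hamiltonian becomes

$$
\frac{H+nB}{2J}=\sum_j\Pi_j-\delta\sum_j\hat n_j,\qquad \Pi_j=\hat n_j+\hat n_{j+1}-\sigma_j^+\sigma_{j+1}^--\sigma_j^-\sigma_{j+1}^+ .
$$

*Proof of Lemma 3.* Adding all bonds to $C$ can only increase $G_C$, so assume that they are present. Let $|0\rangle$ be the state with all spins down, and put $|\phi_S\rangle=\sum_{j\in S}\phi_j\sigma_j^+|0\rangle$. The matrices

$$
\rho_S=|\phi_S\rangle\langle\phi_S|+\Big(1-\sum_{j\in S}\phi_j^2\Big)|0\rangle\langle0|
$$

are states, and they are consistent under partial traces. They give $\langle\hat n_j\rangle=\phi_j^2$ and $\langle\Pi_j\rangle=(\phi_j-\phi_{j+1})^2$. For the last claim, take $\phi_j=k^{-1/2}$. ∎

*Proof of Lemma 4.* For every $t>0$, the two-qubit inequality

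$$
\Pi_j\succeq(1-t)\hat n_j+(1-1/t)\hat n_{j+1} \tag{C1}
$$

holds, since the difference is a positive matrix in each particle-number sector.

Consider a gap with sites $1,\dots,s$ between the block ends $0$ and $s+1$. Put

$$
\psi_j=1+a\,j(s+1-j),\qquad a=\frac{4\delta}{8-\delta(s+1)^2},
$$

and apply Eq. (C1) to its bonds with $t=\psi_{j+1}/\psi_j$. Each site in the gap receives the coefficient $2a/\psi_j\ge\delta$, which compensates its term $-\delta\hat n_j$. Each block end receives $-as=-w$. A shorter gap gives a smaller $w$. These inequalities involve single bonds, so they hold in every feasible family.

On each block we are left with an open XX chain. By the Jordan–Wigner transformation, its ground-state energy is the sum of the negative eigenvalues of $L-wE-\delta$. Here $L$ is the Laplacian of the $k$-site path, and $E$ projects onto its two ends. The two lowest eigenvalues of $L$ are $0$ and $\gamma_k$. Since $\delta+w\le\gamma_k$, at most one eigenvalue of $L-wE-\delta$ is negative.

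Decompose $L-wE$ along the uniform vector and its complement. The first diagonal block is $-2w/k$, the second is at least $\gamma_k-w$, and the off-diagonal block has squared norm at most $2w^2/k$. A Schur complement gives

$$
\lambda_{\min}(L-wE)\ge-\frac{2w}{k}-\frac{2w^2}{k(\gamma_k-w)}=-\frac{2w}{k(1-w/\gamma_k)} .
$$

Subtracting $\delta$ and summing over the blocks completes the proof. ∎

*Proof of Theorem 4.* We first construct a certificate. Put

$$
\ell=\lfloor\delta^{-1/2}/\Lambda\rfloor,\qquad k=\lfloor\log_4((b-12)\ell)\rfloor=\Lambda/4-O(\log\Lambda).
$$

As $n\ge\ell^2$, the ring splits into $m=\lfloor n/\ell\rfloor$ cells of length $\ell$ or $\ell+1$. Place a $k$-site block at the start of each cell, and include all bonds. The cost is at most $12n+m4^k\le bn$.

Apply Lemma 4 with $s=\ell+1-k$. We have $w=\frac12\delta s\,(1+O(\Lambda^{-2}))$. Since $\gamma_k\ge4/k^2$, we also have $(\delta+w)/\gamma_k=O(\sqrt\delta\,\Lambda)$. Therefore

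$$
G_C\ge-\frac{\delta n}{k}\left(1+O(\Lambda^{-2})\right). \tag{C2}
$$

Next, let $C$ be any constraint set of cost at most $bn$. Put $k'=\lceil\Lambda/4+\log_2\Lambda\rceil$, so that $4^{k'}\ge\Lambda^2/\sqrt\delta$. Let $U$ be the union of the members of $C$ with more than $k'$ sites.

Each site of $U$ lies in a $(k'+1)$-subset of some member. That subset carries $3\cdot4^{k'}$ Pauli strings acting nontrivially on the site, and each string is counted for at most $k'+1$ sites. Hence

$$
|U|\le\frac{(k'+1)\,bn}{3\cdot4^{k'}}=O\!\left(n\sqrt\delta/\Lambda\right).
$$

Put $\xi=\lceil\delta^{-1/2}\rceil$ and $\phi_j=k'^{-1/2}\min\{1,\operatorname{dist}(j,U)/\xi\}$. This vector satisfies the hypothesis of Lemma 3, since it vanishes on the large sets. It differs from $k'^{-1/2}$ on at most $2\xi|U|$ sites. Its gradient is nonzero on at most $2\xi|U|$ bonds, each contributing at most $\delta/k'$. Thus

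$$
G_C\le-\frac{\delta}{k'}\left(n-4\xi|U|\right)=-\frac{\delta n}{k'}\left(1-O(\Lambda^{-1})\right). \tag{C3}
$$

Eqs. (C2) and (C3) show that the optimal $G_C$ is $-(4\delta n/\Lambda)[1+O(\log\Lambda/\Lambda)]$.

In the exact solution [15], $(E_0+nB)/(2J)$ is a sum of energies $2-2\cos q-\delta$ over a subset of $n$ equally spaced momenta. Only $O(n\sqrt\delta)$ of these energies are negative, so the sum lies between $-O(n\delta^{3/2})$ and 0. This is absorbed in the error term, and the formula follows. Comparing Eq. (C2) with the last claim of Lemma 3 gives the bound on the largest set. ∎

## Appendix D: Optimal constraints at zero field

The XX ring of $2m$ qubits at zero field has ground-state energy $-4J/\sin(\pi/2m)$ [15]. Take a translation-invariant ground state of this small ring. To each arc of at most $2m$ sites in the large ring, assign its marginal on that many consecutive sites. Since $n\ge4m$, two such arcs intersect in a single arc or not at all, so the family is feasible. The right side of Eq. (6) is therefore an upper bound for every constraint set made of these arcs.

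For the matching certificate, we use a variant of the sine-square deformation and its momentum-space argument [16]. Put $\theta=\pi/m$ and

$$
f_j=\frac12-\frac{\cos\big(\theta(j+\frac12)\big)}{2\cos(\theta/2)},\qquad j=0,\dots,2m-1 .
$$

Then $f_0=f_{2m-1}=0$ and $f_j+f_{j+m}=1$. The XX Hamiltonian with couplings $Jf_j$ on the bonds $(j,j+1)$ thus lies in the block $\{1,\dots,2m-1\}$. Its translates by multiples of $m$ sum to $H$.

Its ground-state energy is $2J$ times the sum of the negative eigenvalues of the form $\sum_j2f_j\operatorname{Re}(\bar\phi_j\phi_{j+1})$ on $\mathbb C^{2m}$. As $f_{2m-1}=0$, any boundary condition may be used. Expand in the plane waves with momenta $q\in\frac\pi2+\theta(\mathbb Z+\frac12)$. The form becomes

$$
\frac1{2\cos(\theta/2)}\sum_q\cos(q+\theta/2)\,\big|\hat\phi_q-\hat\phi_{q+\theta}\big|^2 .
$$

The two coefficients that link momenta with opposite signs of $\cos q$ vanish. The form therefore splits into a positive semidefinite block on $\cos q>0$ and a negative semidefinite block on $\cos q<0$. Its diagonal entries are $\cos q$, so the negative eigenvalues sum to

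$$
\sum_{\cos q<0}\cos q=-\frac1{\sin(\pi/2m)} .
$$

Each of the $n/m$ blocks thus has energy at least $-2J/\sin(\pi/2m)$ in any feasible family. This proves Eq. (6). ∎
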